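\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathrm L}
\newcommand{\U}{\mathrm U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

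\begin{document}

\title{A continuum of exotic Connes-embeddable II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many pairwise non-elementarily equivalent, Connes-embeddable II$_1$ factors without property Gamma whose ultrapowers all have $1$-bounded entropy equal to zero. None of them is elementarily equivalent to a free product of diffuse algebras or to a matrix ultraproduct. This strengthens a theorem of Chifan, Ioana and Kunnawalkam Elayavalli, who found one non-Gamma factor with ultrapowers of non-positive entropy, not known to be Connes-embeddable. Embeddability is obtained from a random matrix model, and the factors are told apart by locating property (T) groups in their ultrapowers.
\end{abstract}

\maketitle

\section{Introduction}

Two II$_1$ factors are \emph{elementarily equivalent}, written $M\equiv N$, if they have the same first-order theory or, equivalently, if they have isomorphic ultrapowers \cite{FHS3,HeIo}. The early methods for distinguishing theories, which culminated in the continuum of \cite{BCI}, rely on central sequences and say nothing about factors without property Gamma.

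The first explicit pair of inequivalent non-Gamma factors is due to Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE}. By repeatedly joining pairs of unitaries by chains of commuting Haar unitaries, they built a non-Gamma factor $M$ with $h(M^{\cU})\leq 0$ for every ultrafilter $\cU$. Here $h$ is the $1$-bounded entropy of Jung and Hayes \cite{Jung,Hayes}. It follows that $M\not\equiv N$ whenever $h(N)>0$. Their construction was refined in \cite{HI,KEP}, and simplified into the \emph{$3$-handle construction} in \cite{GKEP,GJKEP}.

These constructions amalgamate over non-amenable subalgebras, and it is left open in \cite{CIKE} whether the resulting factor is Connes-embeddable. This affects the meaning of the entropy estimate. A non-embeddable factor has $h=-\infty$, and such factors exist \cite{MIP}, so the estimate could hold merely because there are no microstates. It was also unclear whether constructions of this kind yield more than one new theory, see \cite[Section 1]{Pe}.

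Recently, Peterson \cite{Pe} proved that $\LL(\mathbb F_2)$ is elementarily equivalent neither to a property (T) factor nor to a matrix ultraproduct. He also found infinitely many theories of embeddable non-Gamma factors, and a continuum of theories of non-Gamma factors, among free products. Ando and Goldbring \cite{AG}, and independently Alekseev and Thom \cite{AT}, showed that matrix ultraproducts have trivial fundamental group, and \cite{AG} obtains continuum many theories of matrix ultraproducts. Embeddable free products of diffuse algebras and matrix ultraproducts have positive entropy. To our knowledge, no non-Gamma factor with $h(M^{\cU})=0$ was previously known.

Our main result provides such factors, in the largest possible number.

\begin{main}\label{A}
There are continuum many pairwise non-elementarily equivalent separable II$_1$ factors $M$ such that
\begin{enumerate}
\item $M$ is Connes-embeddable and does not have property Gamma;
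\item $h(M^{\cU})=0$ for every ultrafilter $\cU$;
\item if $h(N)>0$, then for no ultrafilters $\cU,\cV$ is there an embedding $M^{\cU}\to N^{\cV}$ whose image contains $N$. In particular, $M\not\equiv N$.
\end{enumerate}
These factors can all be chosen to contain any given separable Connes-embeddable tracial von Neumann algebra.
\end{main}

The factors come from a construction $S\mapsto\Theta(S)$, given in Section \ref{construction}, which has the following properties.

\begin{main}\label{B}
Every separable II$_1$ factor $S$ is an irreducible subfactor of a separable II$_1$ factor $M=\Theta(S)$ such that
\begin{enumerate}
\item if $\cU$ is countably cofinal and $x_1,\dots,x_m\in M^{\cU}$ are self-adjoint, then there are Haar unitaries $v_1,\dots,v_m,w\in M^{\cU}$ with $[x_i,v_i]=[v_i,w]=0$ for all $i$;
\item if $S$ does not have property Gamma, then neither does $M$;
\item if $S$ is Connes-embeddable, then so is $M$.
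\end{enumerate}
\end{main}

Analogues of (1) and (2) hold for the factors of \cite{GKEP,GJKEP}; the new assertion is (3). Theorem \ref{B} alone gives an explicit factor with properties (1)--(3) of Theorem \ref{A}, namely $\Theta(\LL(\mathbb F_2))$. To obtain a continuum, we show that the ultrapower of $\Theta(S)$ retains some information about $S$.

\begin{main}\label{C}
Let $S$ be a separable II$_1$ factor, $M=\Theta(S)$ and $\cU$ a free ultrafilter on $\N$. Let $G$ be a countable group with property (T) and $\rho:G\to\U(M^{\cU})$ a homomorphism with $\rho(G)'\cap M^{\cU}=\C1$. Then $u\rho(G)u^*\subset S^{\cU}$ for some unitary $u\in M^{\cU}$.
\end{main}

We also record the following consequence.

\begin{mcor}\label{D}
Let $M$ be one of the factors in Theorem \ref{A}. Every $N\equiv M$ satisfies $h(N)=0$. Thus $M$ is elementarily equivalent neither to a free product of two separable diffuse tracial von Neumann algebras nor to a matrix ultraproduct.
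\end{mcor}

\begin{remark}
We do not decide whether the particular factor of \cite{CIKE} is Connes-embeddable. By Theorem \ref{B}, any two Haar unitaries in our ultrapowers are joined by a commutation path of length at most $4$, whereas \cite{CIKE} attaches paths of length $3$. Length $2$ would force property Gamma (see \cite[Section 1]{GJKEP}). We do not know whether length $3$ is possible for an embeddable non-Gamma factor.
\end{remark}

\subsection*{Comments on the proofs}
Given $M$, we first adjoin a free copy $B$ of $\LL(\mathbb F_\infty)$. Then, for many finite-dimensional abelian $A\subset M$, we freely adjoin an algebra commuting with $A\vee B$. The commutation relations are those of the $3$-handles of \cite{GKEP}, but the amalgamations are performed in a different order. The benefit is that, if $B$ is modelled by Haar random unitary matrices, then each $A\vee B$ is cut out of $M*B$ by fixed point algebras of one and the same type I model. The non-amenable amalgams thus become limits of amenable ones. The use of commuting squares for this purpose is the idea behind the relative embeddability of Gao and Junge \cite{GJ}.

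For Theorem \ref{C} we descend through the tower defining $\Theta(S)$. Each step uses a connectedness argument introduced by Peterson \cite{Pe}, who adapted Connes' rigidity argument and Popa's malleable deformations to ultraproducts. The number of steps is unbounded along the ultrafilter, so we also have to prevent errors from accumulating.

Finally, we take $S\equiv\prod_{\cU}\MM_{d_n}\otimes\MM_{d_n}$ and recover the theory of $\prod_{\cU}\MM_{d_n}$ from that of $\Theta(S)$. Describing a tensor square by a commutant and a flip is a device also used in \cite{AG}. Only this last part depends on the results of \cite{AG} and \cite{ALT}.

\section{Preliminaries}

\subsection{Tracial von Neumann algebras}
Embeddings are unital and trace-preserving, and separable means $\|\cdot\|_2$-separable. For $P\subset M$ we write $E_P$ for the conditional expectation and $M\ominus P$ for its kernel. We put $\MM_n=\MM_n(\C)$. An ultrafilter $\cU$ on $I$ is \emph{countably cofinal} if there is $f:I\to\N$ with $\lim_{\cU}f=\infty$. Unless stated otherwise, ultrafilters are free ultrafilters on $\N$.

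A tracial von Neumann algebra is \emph{(Connes-)embeddable} if its separable subalgebras embed into $R^{\cU}$, or equivalently into any given $\prod_{\cU}\MM_{d_n}$ with $d_n\to\infty$. This property passes to ultraproducts and increasing unions.

\begin{fact}[{\cite[Corollary 4.5]{BDJ}, see also \cite{Po14}}]\label{BDJ}
An amalgamated free product of two separable embeddable tracial von Neumann algebras over an amenable subalgebra is embeddable.
\end{fact}

An inclusion $N\subset\widetilde N$ of separable algebras is \emph{coarse} if the $N$-bimodule $L^2(\widetilde N)\ominus L^2(N)$ embeds into $(L^2(N)\otimes L^2(N))^{\oplus\infty}$. Coarse inclusions are stable under composition and under increasing unions of the larger algebra. A Hilbert--Schmidt operator commuting with a diffuse algebra is zero. Hence, for a coarse inclusion,
\begin{equation}\label{mixing}
Q'\cap\widetilde N\subset N\quad\text{for every diffuse }Q\subset N.
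\end{equation}

\begin{lemma}\label{transfer}
Let $N\subset\widetilde N$ be coarse and $B=\LL(\mathbb F_\infty)$. There is an $N$-bimodular linear map $\Omega:\widetilde N\ominus N\to(N*B)\ominus N$ with $\|\Omega(x)\|_2=\|x\|_2$ and $\|\Omega(x)\|\leq2\|x\|$.
\end{lemma}

\begin{proof}
Let $(s_j)$ be free standard semicircular generators of $B$. The closed span $H$ of $\bigcup_jNs_jN$ is isomorphic to $(L^2(N)\otimes L^2(N))^{\oplus\infty}$, and $L^2(N*B)$ is the full Fock space of $H$ over $N$ \cite{Sh}. Choose a bimodular isometry $\Omega:L^2(\widetilde N)\ominus L^2(N)\to H$. If $x\in\widetilde N\ominus N$ and $\xi=\Omega(x)$, then $\|\xi y\|_2$ and $\|y\xi\|_2$ are at most $\|x\|\|y\|_2$ for all $y\in N$. So the creation operators $\ell(\xi)$ and $\ell(\xi^*)$ have norm at most $\|x\|$. Left multiplication by $\xi$ is $\ell(\xi)+\ell(\xi^*)^*$, which gives the conclusion.
\end{proof}

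A countable group $G$ with property (T) has a \emph{Kazhdan pair} $(\Sigma,\kappa)$. This consists of a finite generating set $\Sigma$ and $\kappa>0$ such that, in every unitary representation $\pi$, each vector $\xi$ is within $\kappa^{-1}\max_{s\in\Sigma}\|\pi(s)\xi-\xi\|$ of an invariant vector \cite{BHV}. Therefore, for homomorphisms $\rho_n:G\to\U(N_n)$ and any ultrafilter, $\rho=(\rho_n)$ satisfies
\begin{equation}\label{gap}
\rho(G)'\cap\prod\nolimits_{\cU}N_n=\prod\nolimits_{\cU}(\rho_n(G)'\cap N_n).
\end{equation}
We call $\rho:G\to\U(N)$ \emph{irreducible in $N$} if $\rho(G)'\cap N=\C1$.

\begin{lemma}\label{close}
Let $\rho,\rho':G\to\U(N)$ be homomorphisms, with $\rho$ irreducible in $N$. If $\max_{s\in\Sigma}\|\rho(s)-\rho'(s)\|_2<\kappa$, then $\rho$ and $\rho'$ are unitarily conjugate in $N$.
\end{lemma}

\begin{proof}
The representation $\xi\mapsto\rho(g)\xi\rho'(g)^*$ on $L^2(N)$ has a non-zero invariant vector. Its polar part $v$ satisfies $\rho(g)v=v\rho'(g)$. Then $vv^*$ commutes with $\rho(G)$, so $v$ is a unitary.
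\end{proof}

\subsection{1-bounded entropy}
We refer to \cite{Hayes} for the entropy $h(Q:N)$ of a diffuse subalgebra $Q$ in the presence of $N$, and put $h(N)=h(N:N)$. We use only the following properties, which are collected in \cite[Section 2.2]{CIKE}.

\begin{fact}\label{entropy}
All algebras below are assumed diffuse.
\begin{enumerate}
\item If $Q_1\subset Q_2\subset N_2\subset N_1$, then $h(Q_1:N_1)\leq h(Q_2:N_2)$.
\item $h(Q:N)=h(Q:N^{\cU})$ for every ultrafilter $\cU$. In particular, $h(N)\leq h(N^{\cU})$.
\item If $h(Q_\alpha:N)\leq0$ for all $\alpha$ and $\bigcap_\alpha Q_\alpha$ is diffuse, then $h(\bigvee_\alpha Q_\alpha:N)\leq0$.
\item If $N$ is abelian, then $h(N)=0$. If $N$ is embeddable, then $h(N)\geq0$.
\item $h(N)>0$ if $N$ is a free product of two separable embeddable diffuse algebras \cite{Jung}, or a matrix ultraproduct \cite{Jekel}.
\end{enumerate}
\end{fact}

Item (3) follows from \cite[Lemmas A.10 and A.12]{Hayes} by transfinite induction. The second part of (4) holds because the microstate spaces are non-empty.

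\subsection{Matrix ultraproducts}
For a sequence $d=(d_n)$ tending to infinity along $\cU$, write $\cM_d=\prod_{\cU}\MM_{d_n}$, and put $d^2=(d_n^2)$. If $\lim_{\cU}d_n'/d_n=1$, then $\cM_{d'}\cong\cM_d$. We need two recent theorems.

\begin{theorem}[{\cite[Theorem B]{ALT}}]\label{ALT}
If $G$ has property (T) and $\rho:G\to\U(\cM_d)$ is a homomorphism, then $\rho(G)'\cap\cM_d=\prod_{\cU}D_n$ for some unital $*$-subalgebras $D_n\subset\MM_{d_n}$.
\end{theorem}

\begin{theorem}[\cite{AG}]\label{AG}
There are continuum many pairwise non-elementarily equivalent matrix ultraproducts.
\end{theorem}

\section{A commuting square lemma}

The following lemma is the source of embeddability. It is essential that one model $(L_n)$ serves all of the subalgebras $A_i$ at once.

\begin{lemma}\label{square}
Let $M$ be a separable embeddable tracial von Neumann algebra and $A_1,\dots,A_r\subset M$ finite-dimensional abelian subalgebras. Put $B=\LL(\mathbb F_\infty)$, $L=M*B$ and $P_i=A_i\vee B$.

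Then there are separable type I tracial von Neumann algebras $L_n$, subalgebras $P_{i,n}\subset L_n$ and an embedding $L\subset\prod_{\cU}L_n$ such that $E_{\prod_{\cU}P_{i,n}}(x)=E_{P_i}(x)$ for all $x\in L$ and $1\leq i\leq r$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be obtained from $M$ by successively taking the free product with $A_i\ovt\LL(\mathbb Z)$ amalgamated over $A_i$, for $i=1,\dots,r$. Let $g_i$ be the generator of the $i$-th copy of $\LL(\mathbb Z)$. Then $g_i$ commutes with $A_i$, and freeness gives
\begin{equation}\label{orth}
\tau(y^*g_i^kyg_i^{-k})=0\quad\text{for }y\in M\ominus A_i\text{ and }k\neq0.
\end{equation}
By Fact \ref{BDJ} we may assume that $\widetilde M\subset\prod_{\cU}\MM_n$. Lift the minimal projections of $A_i$ to partitions of unity, spanning algebras $A_{i,n}\subset\MM_n$. Since $g_i$ commutes with $A_i$, it lifts to unitaries $g_{i,n}\in A_{i,n}'\cap\MM_n$.

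Give $\U(n)^{\N}$ its Haar measure. Put $L_n=L^\infty(\U(n)^{\N},\MM_n)$ and $\cL=\prod_{\cU}L_n$, and view $\MM_n\subset L_n$ as the constant functions. The coordinate functions $\omega\mapsto\omega_m$ define unitaries $w_m\in\cL$, $m\in\N$. By Voiculescu's asymptotic freeness theorem for Haar unitaries and constant matrices \cite{Vo91,Vo98}, the $w_m$ are free Haar unitaries, jointly free from $\widetilde M$. Taking them as the generators of $B$, we obtain $L\subset\widetilde M*B\subset\cL$.

For $g\in\U(n)$ define a trace-preserving automorphism of $L_n$ by
\[
\theta_g(f)(\omega)=g\,f\big((g^*\omega_mg)_m\big)\,g^*.
\]
It fixes every coordinate function and acts as $\operatorname{Ad}(g)$ on the constants. Let $P_{i,n}$ be the fixed point algebra of $\theta_{g_{i,n}}$.

Fix $i$, and put $\mathcal Q=\prod_{\cU}P_{i,n}$ and $\theta=(\theta_{g_{i,n}})_n\in\operatorname{Aut}(\cL)$. Then $P_i\subset\mathcal Q$, and $\theta$ fixes $\mathcal Q$ pointwise. The space $L^2(L)\ominus L^2(P_i)$ is densely spanned by the words
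\[
x=y_0b_1y_1\cdots b_ly_l,\qquad l\geq0,
\]
where $b_j\in B\ominus\C1$, each $y_j$ lies in $A_i$ or in $M\ominus A_i$, at least one $y_j$ lies in $M\ominus A_i$, and $\tau(y_j)=0$ for $0<j<l$. The word $\theta^k(x)$ is obtained by replacing each $y_j$ with $g_i^ky_jg_i^{-k}$. Computing in $\widetilde M*B$ and using \eqref{orth}, we get
\[
\langle\theta^k(x),x\rangle=\prod_{j=1}^l\|b_j\|_2^2\ \prod_{j=0}^l\tau(y_j^*g_i^ky_jg_i^{-k})=0\qquad(k\neq0).
\]
So the vectors $\theta^k(x)$ are pairwise orthogonal. As $E_{\mathcal Q}\circ\theta=E_{\mathcal Q}$, for every $m$ we have
\[
\|E_{\mathcal Q}(x)\|_2\leq\Big\|\frac1m\sum_{k=1}^m\theta^k(x)\Big\|_2=\frac{\|x\|_2}{\sqrt m}.
\]
Thus $E_{\mathcal Q}$ vanishes on $L\ominus P_i$, which proves the lemma.
\end{proof}

\section{A construction of II$_1$ factors}\label{construction}

For a separable real Hilbert space $K$, let $W(K)$ be the von Neumann algebra of the free semicircular system over $K$. Thus $W(\ell^2)\cong\LL(\mathbb F_\infty)$ and $W(K\oplus K')=W(K)*W(K')$.

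\begin{definition}
Let $L$ be a separable tracial von Neumann algebra and $\cP=(P_i)$ a countable family of subalgebras. Let $C_i$ be copies of $W(K)$. We define $\Psi_K(L,\cP)$ to be the free product, amalgamated over $L$, of the algebras
\[
L*_{P_i}(P_i\ovt C_i).
\]
We write $\Psi=\Psi_{\ell^2}$, and call an inclusion of the form $L\subset\Psi(L,\cP)$ \emph{Gaussian}.
\end{definition}

For example, $L\subset L*\LL(\mathbb F_\infty)$ is Gaussian: take the single subalgebra $\C1$.

Call $x_0c_1x_1\cdots c_lx_l$ a \emph{reduced word} if $l\geq1$, $x_j\in L$, $c_j\in C_{i_j}\ominus\C1$, and $E_{P_{i_j}}(x_j)=0$ whenever $0<j<l$ and $i_j=i_{j+1}$. Reduced words have trace zero. The relations $[P_i,C_i]=0$ alone imply, by induction on $l$, that $L$ and the reduced words span the $*$-algebra generated by $L$ and the $C_i$. So these relations and the vanishing of the trace on reduced words characterize $\Psi_K(L,\cP)$.

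In particular, an isometry $K\to K'$ induces an embedding $\Psi_K(L,\cP)\to\Psi_{K'}(L,\cP)$ fixing $L$. Associativity of amalgamated free products gives
\begin{equation}\label{sum}
\Psi_{K\oplus K'}(L,\cP)=\Psi_K(L,\cP)*_L\Psi_{K'}(L,\cP).
\end{equation}

\begin{theorem}\label{step}
Let $M$ be a separable tracial von Neumann algebra and $(A_i)$ a countable family of finite-dimensional abelian subalgebras. Put $B=\LL(\mathbb F_\infty)$ and $N=\Psi(M*B,(A_i\vee B)_i)$. Then $M\subset N$ is coarse. If $M$ is embeddable, then so is $N$.
\end{theorem}

\begin{proof}
Write $L=M*B$ and $P_i=A_i\vee B$. The inclusion $M\subset L$ is coarse. Sorting reduced words by their first index $i_1$, we see that $L^2(N)\ominus L^2(L)$ is a direct sum of $L$-bimodules $L^2(L)\otimes_{P_i}H_i$, where $H_i$ is a $P_i$-$L$-bimodule. Since $L=M*_{A_i}P_i$, the $M$-$P_i$-bimodule $L^2(L)$ has the form $L^2(M)\otimes_{A_i}H_i'$. Hence, as an $M$-bimodule, each summand has the form
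\[
L^2(M)\otimes_{A_i}H=\bigoplus_pL^2(M)p\otimes pH,
\]
where $p$ runs over the minimal projections of $A_i$. This embeds into a multiple of $L^2(M)\otimes L^2(M)$, so $M\subset N$ is coarse.

Now let $M$ be embeddable. Passing to an increasing union, we may assume that the family is finite. Take $L_n$ and $P_{i,n}$ from Lemma \ref{square}, and put $N_n=\Psi(L_n,(P_{i,n})_i)$. All amalgamations in $N_n$ are over subalgebras of the type I algebra $L_n$. Hence $N_n$ is embeddable by Fact \ref{BDJ}.

The algebra $\prod_{\cU}N_n$ contains $L$ and diagonal copies of the $C_i$. These satisfy $[P_i,C_i]=0$, because $P_i\subset\prod_{\cU}P_{i,n}$. By Lemma \ref{square}, every $x\in L\ominus P_i$ has a bounded lift $(x_n)$ with $E_{P_{i,n}}(x_n)=0$. So reduced words lift to reduced words, and therefore have trace zero. It follows that $L$ and the $C_i$ generate a copy of $N$ in $\prod_{\cU}N_n$.
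\end{proof}

\begin{definition}\label{theta}
Let $S$ be a separable II$_1$ factor and put $M_0=S$. Given $M_k$, choose a countable family $\cA_k$ of finite-dimensional abelian subalgebras whose self-adjoint contractions are $\|\cdot\|_2$-dense among the self-adjoint contractions of $M_k$. With $B_k=\LL(\mathbb F_\infty)$, put
\[
M_{k+1}=\Psi\big(M_k*B_k,\,(A\vee B_k)_{A\in\cA_k}\big).
\]
We let $\Theta(S)=(\bigcup_kM_k)''$ be the tracial inductive limit.
\end{definition}

Our results hold for any choice of the families $\cA_k$. By Theorem \ref{step}, the inclusions $M_k\subset M_l$ for $k\leq l$, and $M_k\subset\Theta(S)$, are coarse. By \eqref{mixing}, $S'\cap\Theta(S)=\C1$. So $\Theta(S)$ and all algebras between $S$ and $\Theta(S)$ are II$_1$ factors.

\section{Locating property (T) groups}

Throughout this section, $G$ is a group with a Kazhdan pair $(\Sigma,\kappa)$. For an inclusion $L\subset N$, let
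\[
\widetilde N=N^{(1)}*_LN^{(2)}*_LN^{(3)}
\]
be the amalgamated free product of three copies of $N$. We write $x^{(i)}$ for the $i$-th copy of $x\in N$ and put $N^{(ij)}=N^{(i)}\vee N^{(j)}$. The expectations onto $N^{(i)}$ and $N^{(ij)}$ are denoted by $E_i$ and $E_{ij}$.

\begin{lemma}\label{three}
Let $L_n\subset N_n$ be separable II$_1$ factors and $\rho:G\to\U(\prod_{\cU}N_n)$ a homomorphism. Assume that $\rho^{(1)}$ is irreducible in $\prod_{\cU}\widetilde N_n$, and that $\rho^{(1)}$ and $\rho^{(2)}$ are unitarily conjugate in $\prod_{\cU}N_n^{(12)}$. Then $v^*\rho(G)v\subset\prod_{\cU}L_n$ for some unitary $v\in\prod_{\cU}N_n$.
\end{lemma}

\begin{proof}
We suppress the index $n$; all limits are along $\cU$. Choose unitary lifts $a(s)\in N$ of $\rho(s)$, $s\in\Sigma$, and unitaries $u\in N^{(12)}$ with
\begin{equation}\label{inter}
\|a(s)^{(1)}u-ua(s)^{(2)}\|_2\to0.
\end{equation}
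Let $u_{ij}$ be the copy of $u$ in $N^{(ij)}$. The unitary $u_{12}u_{23}u_{13}^*$ commutes with $\rho^{(1)}(G)$ in the ultraproduct, so it is a scalar there. Therefore
\begin{equation}\label{cocycle}
\|E_{13}(u_{12}u_{23})\|_2\to1.
\end{equation}

Let $\langle N,e\rangle$ be the basic construction for $L\subset N$. It is a type II factor, with trace $\Tr$ normalized by $\Tr(e)=1$. For $i\neq j$, let $\mathcal H_{ij}\subset L^2(\widetilde N)$ be the closed span of $N^{(i)}N^{(j)}$. The map $x^{(i)}y^{(j)}\mapsto xey$ identifies $\mathcal H_{ij}$ with $L^2(\langle N,e\rangle,\Tr)$ as an $N$-bimodule. For $z\in\widetilde N$, the projection of $z$ onto $\mathcal H_{ij}$ corresponds to the operator $T_{ij}(z)\in\langle N,e\rangle$ given by
\[
(T_{ij}(z)y)^{(i)}=E_i(zy^{(j)}),\qquad y\in N.
\]
Indeed, both have matrix coefficients $\tau(x^{(i)*}zy^{(j)})$. Put $T=T_{12}(u)$. Then $\|T\|\leq1$ and $\|T\|_{2,\Tr}\leq1$.

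\smallskip
\emph{Claim.} $\|T^2\|_{2,\Tr}=\|E_{13}(u_{12}u_{23})\|_2$.
\smallskip

Since $E_{12}$ restricts to $E_2$ on $N^{(23)}$, we have
\[
E_1(u_{12}u_{23}y^{(3)})=E_1\big(u_{12}E_2(u_{23}y^{(3)})\big)=(T^2y)^{(1)}.
\]
So $T_{13}(u_{12}u_{23})=T^2$, and it suffices to show that $E_{13}(zz')\in\mathcal H_{13}$ for all $z\in N^{(12)}$ and $z'\in N^{(23)}$.

By linearity and Kaplansky's theorem, we may take $z=z_0y^{(2)}$ and $z'=y'^{(2)}z_0'$ with $y,y'\in N$. Here $z_0$ is $1$ or an alternating product of $L$-centered letters ending in $N^{(1)}\ominus L$, and $z_0'$ is $1$ or such a product starting in $N^{(3)}\ominus L$. Then
\[
zz'=z_0E_L(yy')z_0'+z_0\big(yy'-E_L(yy')\big)^{(2)}z_0'.
\]
An alternating centered product containing a letter from $N^{(2)}\ominus L$ is orthogonal to $N^{(13)}$. So $E_{13}$ kills the second term. It also kills the first, unless $z_0\in N^{(1)}$ and $z_0'\in N^{(3)}$, in which case that term lies in $\mathcal H_{13}$. This proves the claim.

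By \eqref{cocycle} and the claim, $\|T^2\|_{2,\Tr}\to1$, and so $\|T\|_{2,\Tr}\to1$. Hence the projection $u_0$ of $u$ onto $\mathcal H_{12}$ satisfies $\|u-u_0\|_2\to0$. Put $X=TT^*$. Then $0\leq X\leq1$, and by Cauchy--Schwarz
\[
\|T^2\|_{2,\Tr}^2=\Tr(T^*T\cdot TT^*)\leq\Tr(X^2)\leq\Tr(X)\leq1.
\]
Thus $\Tr(X)\to1$ and $\Tr(X-X^2)\to0$. We have $|X-1_{[1/2,1]}(X)|\leq2(X-X^2)$. Slightly enlarging or shrinking this spectral projection, we find projections $f\in\langle N,e\rangle$ with $\Tr(f)=1$ and $\|X-f\|_{1,\Tr}\to0$. Then also $\|X-f\|_{2,\Tr}\to0$.

Write $f=VV^*$ with $V^*V=e$, and let $\xi=V1\in L^2(N)$. For $y\in N$,
\[
\Tr(yf)=\tau(y\xi\xi^*),\qquad\Tr(yX)=\langle y^{(1)}u_0,u_0\rangle,\qquad\tau(y)=\langle y^{(1)}u,u\rangle.
\]
The differences between these three quantities tend to $0$ uniformly for $\|y\|\leq1$. Hence $\|\xi\xi^*-1\|_1\to0$. Write $\xi=|\xi^*|v$ with $v\in\U(N)$. Since $(t-1)^2\leq|t^2-1|$ for $t\geq0$, we get $\|V-ve\|_{2,\Tr}=\|\xi-v\|_2\to0$. Therefore $\|X-vev^*\|_{2,\Tr}\to0$.

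Finally, \eqref{inter} gives $\|[a(s),T]\|_{2,\Tr}\to0$, and so $\|[a(s),X]\|_{2,\Tr}\to0$. For $b=v^*a(s)v$ we conclude that
\[
2\|b-E_L(b)\|_2^2=\|[b,e]\|_{2,\Tr}^2\to0.\qedhere
\]
\end{proof}

The next proposition lets us descend one step. The continuity argument in its proof follows the idea of \cite{Pe}.

\begin{proposition}\label{descent}
Let $L_n\subset N_n$ be Gaussian inclusions of II$_1$ factors. Every irreducible homomorphism $\rho:G\to\U(\prod_{\cU}N_n)$ is unitarily conjugate to one with values in $\prod_{\cU}L_n$.
\end{proposition}

\begin{proof}
Write $N_n=\Psi_K(L_n,\cP_n)$ with $K=\ell^2$, and let $a_n(s)$ be unitary lifts of $\rho(s)$. By \eqref{sum}, $\widetilde N_n=\Psi_{K\oplus K\oplus K}(L_n,\cP_n)$. For each finite-dimensional $K_0\subset K$ there is an isometry $K\oplus K\oplus K\to K$ sending $(\xi,0,0)$ to $\xi$ for all $\xi\in K_0$. Taking $K_0$ large enough, we obtain embeddings $\varphi_n:\widetilde N_n\to N_n$ with
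\[
\|\varphi_n(a_n(s)^{(1)})-a_n(s)\|_2<1/n\qquad(s\in\Sigma).
\]
Their ultraproduct is an embedding which carries $\rho^{(1)}$ to $\rho$. Hence $\rho^{(1)}$ is irreducible in $\prod_{\cU}\widetilde N_n$.

The rotations of $K\oplus K$ induce a pointwise $\|\cdot\|_2$-continuous group of automorphisms $\alpha_t$ of $N_n^{(12)}$, with $\alpha_{\pi/2}(x^{(1)})=x^{(2)}$. Define
\[
\delta_n(t)=\inf_{u\in\U(N_n^{(12)})}\ \max_{s\in\Sigma}\big\|a_n(s)^{(1)}-u\,\alpha_t(a_n(s)^{(1)})\,u^*\big\|_2.
\]
Each $\delta_n$ is continuous, and $\delta_n(0)=0$.

Suppose that $\lim_{\cU}\delta_n(\pi/2)>c$ for some $0<c<\kappa$. Then for $\cU$-almost every $n$ there is $t_n$ with $\delta_n(t_n)=c$. So the homomorphism $(\alpha_{t_n})_n\circ\rho^{(1)}$ has a unitary conjugate which is within $c$ of $\rho^{(1)}$ on $\Sigma$. By Lemma \ref{close}, it is conjugate to $\rho^{(1)}$ in $\prod_{\cU}N_n^{(12)}$. This means that $\lim_{\cU}\delta_n(t_n)=0$, a contradiction.

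Therefore $\lim_{\cU}\delta_n(\pi/2)=0$. So $\rho^{(1)}$ and $\rho^{(2)}$ are conjugate in $\prod_{\cU}N_n^{(12)}$, and Lemma \ref{three} applies.
\end{proof}

The following proposition prevents errors from accumulating.

\begin{proposition}\label{improve}
Let $M=\Theta(S)$ and let $M_k$ be as in Definition \ref{theta}. Let $(k_n)$ be a sequence of non-negative integers and $\cL=\prod_{\cU}M_{k_n}$. Suppose that $\rho:G\to\U(M^{\cU})$ is irreducible and $\|\rho(s)-E_{\cL}(\rho(s))\|_2\leq\kappa/3$ for all $s\in\Sigma$. Then $\rho$ is unitarily conjugate to a homomorphism with values in $\cL$.
\end{proposition}

\begin{proof}
Choose $l_n\geq k_n$ such that $\rho(G)\subset\cN:=\prod_{\cU}M_{l_n}$, and put $L_n=M_{k_n}$ and $N_n=M_{l_n}$. We identify $N_n$ with $N_n^{(1)}\subset\widetilde N_n$.

The $N_n$-bimodule $L^2(\widetilde N_n)\ominus L^2(N_n)$ is a direct sum of bimodules
\[
L^2(N_n)\otimes_{L_n}\big(L^2(N_n)\ominus L^2(L_n)\big)\otimes_{L_n}H,
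\]
with $H$ an $L_n$-$N_n$-bimodule. As $L_n\subset N_n$ is coarse, so is $N_n\subset\widetilde N_n$. Moreover, $N_n*B_{l_n}\subset M$. So Lemma \ref{transfer} yields an injective $\cN$-bimodular map
\[
\Omega:\Big(\prod\nolimits_{\cU}\widetilde N_n\Big)\ominus\cN\longrightarrow M^{\cU}\ominus\cN.
\]
If $x\in\prod_{\cU}\widetilde N_n$ commutes with $\rho^{(1)}(G)$, then $\Omega(x-E_{\cN}(x))$ commutes with $\rho(G)$ and has trace zero, so it vanishes. Then $x\in\cN$, and hence $x$ is a scalar. Thus $\rho^{(1)}$ is irreducible in $\prod_{\cU}\widetilde N_n$.

Since $\|\rho^{(1)}(s)-\rho^{(2)}(s)\|_2\leq2\kappa/3$ for $s\in\Sigma$, Lemma \ref{close} shows that $\rho^{(1)}$ and $\rho^{(2)}$ are conjugate in $\prod_{\cU}N_n^{(12)}$. Now apply Lemma \ref{three}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
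We noted after Definition \ref{theta} that $S\subset M$ is an irreducible inclusion of II$_1$ factors. Assertion (3) follows from Theorem \ref{step} by induction.

For (1), we may assume that the $x_i$ are contractions. Let $\cU$ be an ultrafilter on $I$ and $f:I\to\N$ a function with $\lim_{\cU}f=\infty$. Take self-adjoint contractive lifts $(x_{i,n})_{n\in I}$. Changing $x_{i,n}$ by at most $1/f(n)$ in $\|\cdot\|_2$, we may assume that $x_{i,n}\in A_{i,n}\in\cA_{k_n}$, where $k_n$ does not depend on $i$. Choose a Haar unitary $w_n\in B_{k_n}$. Choose also a Haar unitary $v_{i,n}$ in the copy of $W(\ell^2)$ in $M_{k_n+1}$ which commutes with $A_{i,n}\vee B_{k_n}$. Then $v_i=(v_{i,n})$ and $w=(w_n)$ are as required.

For (2), let $(x_n)$ represent an element of $M'\cap M^{\cU}$. The vectors $x_n-E_S(x_n)$ are asymptotically $S$-central in a multiple of $L^2(S)\otimes L^2(S)$. As $S$ is a non-amenable factor, they tend to $0$ by \cite{Connes}. Hence $M'\cap M^{\cU}\subset S'\cap S^{\cU}=\C1$.
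\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $a_n(s)\in\U(M)$ be lifts of $\rho(s)$, $s\in\Sigma$. Let $k_n$ be the least $k\geq0$ for which some $u\in\U(M)$ satisfies
\[
\max_{s\in\Sigma}\|ua_n(s)u^*-E_{M_k}(ua_n(s)u^*)\|_2<\kappa/3.
\]
By Proposition \ref{improve}, $\rho$ is conjugate into $\prod_{\cU}M_{k_n}$.

Suppose that $k_n\geq1$ for $\cU$-almost every $n$. Both of the inclusions
\[
M_{k_n-1}\subset M_{k_n-1}*B_{k_n-1}\subset M_{k_n}
\]
are Gaussian, and irreducibility passes to any subalgebra containing the image. Applying Proposition \ref{descent} twice, we conjugate $\rho$ into $\prod_{\cU}M_{k_n-1}$. This contradicts the minimality of $k_n$. So $k_n=0$ for $\cU$-almost every $n$, as desired.
\end{proof}

\subsection{Recovering a matrix ultraproduct}
Put $\Lambda=\mathrm{SL}_3(\mathbb Z)$ and $\Delta=(\Lambda\times\Lambda)\rtimes\langle\sigma\rangle$, where $\sigma$ has order two and exchanges the two copies of $\Lambda$. Both groups have property (T).

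\begin{definition}
Let $N$ be a II$_1$ factor and $\rho:\Delta\to\U(N)$ a homomorphism. Put $F=\rho(\sigma)$ and $D=\rho(\Lambda\times1)'\cap N$. We say that $\rho$ is a \emph{frame in $N$ with root $D$} if
\[
\rho(\Lambda\times\Lambda)'\cap N=\C1\qquad\text{and}\qquad[D,FDF^*]=0.
\]
\end{definition}

Note that $FDF^*=\rho(1\times\Lambda)'\cap N$.

\begin{lemma}\label{elementary}
Let $\rho$ be a frame in $N$ with root $D$.
\begin{enumerate}
\item If $S$ is an elementary subfactor of $N$ containing $\rho(\Delta)$, then $\rho$ is a frame in $S$ with root elementarily equivalent to $D$.
\item If $\cN\equiv N$ is an ultraproduct along a free ultrafilter on $\N$, then $\cN$ has a frame with root elementarily equivalent to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add constants for the generators of $\Delta$ to the language. If $(N,\rho)\equiv(N_1,\rho_1)$, then by the Keisler--Shelah theorem there is an isomorphism between ultrapowers of $N$ and $N_1$ carrying $\rho$ to $\rho_1$. By \eqref{gap}, the relative commutants in the definition of a frame commute with taking ultrapowers. So $\rho_1$ is a frame, and its root is elementarily equivalent to $D$. This gives (1). In (2), countable saturation of $\cN$ \cite{FHS2} provides $\rho_1$ with $(\cN,\rho_1)\equiv(N,\rho)$.
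\end{proof}

\begin{lemma}\label{root}
The factor $\cM_{d^2}$ has a frame $\rho$ such that $\rho(\Lambda\times1)''$ is diffuse. The root of every frame in $\cM_{d^2}$ is isomorphic to $\cM_d$.
\end{lemma}

\begin{proof}
By the prime number theorem we may assume that $d_n=p_n^2+p_n$ with $p_n$ prime. The group $\Lambda$ acts doubly transitively on the projective plane over $\mathbb Z/p_n\mathbb Z$. Its representation $\pi_n$ on the functions of mean zero is therefore irreducible, of dimension $d_n$. Let $\rho(g,h)=(\pi_n(g)\otimes\pi_n(h))_n$ and let $\rho(\sigma)$ be the tensor flip. By \eqref{gap}, $\rho$ is a frame. The algebra $\rho(\Lambda\times1)''$ has trivial relative commutant in the II$_1$ factor $\prod_{\cU}(\MM_{d_n}\otimes1)$, so it is diffuse.

Now let $\rho$ be any frame in $\cM_{d^2}$, with root $D$ and $F=\rho(\sigma)$. Commutants below are taken in $\cM_{d^2}$. By Theorem \ref{ALT}, $D=\prod_{\cU}D_n$. The center of $D$ commutes with $\rho(\Lambda\times\Lambda)$, so $D$ is a factor. Hence $D_n$ has a minimal central projection whose trace tends to $1$. Cutting by these projections, we may write
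\[
\cM_{d^2}=\prod\nolimits_{\cU}(\MM_{k_n}\otimes\MM_{l_n}),\qquad D=\prod\nolimits_{\cU}(1\otimes\MM_{l_n}),\qquad\lim_{\cU}\frac{k_nl_n}{d_n^2}=1.
\]
Averaging over unitary groups shows that $D'=\prod_{\cU}(\MM_{k_n}\otimes1)$ and $D''=D$. By assumption, $FDF^*\subset D'$. Since $\rho(\Lambda\times1)\subset FDF^*$, we also have $(FDF^*)'\subset D$, and hence $D'\subset FDF^*$. So $FDF^*=D'$.

Lift $F$ to unitaries $F_n$. The algebras $X_n=F_n(1\otimes\MM_{l_n})F_n^*$ and $Y_n=\MM_{k_n}\otimes1$ have the same ultraproduct. Thus $\varepsilon_n=\sup_{u\in\U(X_n)}\|u-E_{Y_n}(u)\|_2^2$ tends to $0$ along $\cU$. Summing over an orthonormal basis of $X_n$ consisting of unitaries gives
\[
(1-\varepsilon_n)\,l_n^2\leq\sum_u\|E_{Y_n}(u)\|_2^2\leq\dim Y_n=k_n^2.
\]
By symmetry, $\lim_{\cU}k_n/l_n=1$. So $\lim_{\cU}l_n/d_n=1$, and $D\cong\cM_d$.
\end{proof}

\begin{lemma}\label{inside}
Let $M=\Theta(S)$ and let $\rho$ be a frame in $M^{\cU}$ with $\rho(\Delta)\subset S^{\cU}$. Then its root $D$ is contained in $S^{\cU}$.
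\end{lemma}

\begin{proof}
Write $E=E_{S^{\cU}}$ and $F=\rho(\sigma)$. Then $E(D)\subset D$. If the conclusion fails, there is a non-zero $x\in D$ with $E(x)=0$.

Decompose $B_0=B'*B''$ into two copies of $\LL(\mathbb F_\infty)$. Apply Lemma \ref{transfer} to the coarse inclusion $S\subset M$, once with each copy. From $x$ we obtain non-zero elements of $D$,
\[
z_1\in(S*B')^{\cU}\ominus S^{\cU}\qquad\text{and}\qquad z_2\in(S*B'')^{\cU}\ominus S^{\cU}.
\]
Put $z=Fz_2F^*\in(S*B'')^{\cU}\ominus S^{\cU}$. The two ultrapowers are free with amalgamation over $S^{\cU}$. Hence $z_1z$ is orthogonal to $zz_1$, and
\[
\|z_1z\|_2^2=\tau(yy'),\qquad\text{where }y=E(z_1^*z_1)\in D,\quad y'=E(zz^*)\in FDF^*.
\]
The expectation of $y$ onto $FDF^*=\rho(1\times\Lambda)'\cap M^{\cU}$ lies in the closed convex hull of the conjugates of $y$ under $\rho(1\times\Lambda)$. So it lies in $D\cap FDF^*=\C1$. Therefore $\tau(yy')=\tau(y)\tau(y')>0$. It follows that $z_1z\neq zz_1$, contradicting $[D,FDF^*]=0$.
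\end{proof}

For each matrix ultraproduct $\cM_d$, fix a frame $\rho_d$ in $\cM_{d^2}$ as in Lemma \ref{root}. Let $S_d$ be any separable elementary subfactor of $\cM_{d^2}$ containing $\rho_d(\Delta)$. By Lemma \ref{elementary} and \eqref{gap}, $S_d$ does not have property Gamma.

\begin{theorem}\label{recover}
Let $\cM_d$ and $\cM_{d'}$ be matrix ultraproducts, possibly along different ultrafilters. If $\Theta(S_d)\equiv\Theta(S_{d'})$, then $\cM_d\equiv\cM_{d'}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{elementary} and \ref{root}, $\rho_d$ is a frame in $S_d$ with root elementarily equivalent to $\cM_d$. Since $\rho_d(\Lambda\times1)''$ is diffuse, \eqref{mixing} shows that it is also a frame in $\Theta(S_d)$, with the same root.

By Lemma \ref{elementary}, $\Theta(S_{d'})^{\cU}$ has a frame $\rho$ with root $D\equiv\cM_d$. By Theorem \ref{C}, we may assume after conjugation that $\rho(\Delta)\subset S_{d'}^{\cU}$. By Lemma \ref{inside}, $\rho$ is then a frame in $S_{d'}^{\cU}$ with the same root $D$.

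As $S_{d'}^{\cU}\equiv\cM_{(d')^2}$, Lemma \ref{elementary} gives a frame in $\cM_{(d')^2}$ whose root is elementarily equivalent to $\cM_d$. By Lemma \ref{root}, this root is isomorphic to $\cM_{d'}$.
\end{proof}

\subsection{Proofs of Theorem \ref{A} and Corollary \ref{D}}
We first derive the entropy estimate from Theorem \ref{B}, by the same use of joins as in \cite{Hayes,CIKE}.

\begin{proposition}\label{zero}
If $S$ is an embeddable separable II$_1$ factor and $M=\Theta(S)$, then $h(M^{\cU})=0$ for every ultrafilter $\cU$ on any set.
\end{proposition}

\begin{proof}
By Theorem \ref{B}(3), $M^{\cU}$ is embeddable, so $h(M^{\cU})\geq0$. For the reverse inequality, Fact \ref{entropy}(2) allows us to replace $M^{\cU}$ by its ultrapower along a free ultrafilter on $\N$. We may therefore assume that $\cU$ is countably cofinal.

Fix a self-adjoint $x_0\in M^{\cU}$ with $\{x_0\}''$ diffuse. Given a self-adjoint $x\in M^{\cU}$, apply Theorem \ref{B}(1) to $(x_0,x)$ to get Haar unitaries $v_0,v,w$. The algebras
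\[
\{x_0,v_0\}'',\qquad\{v_0,w\}'',\qquad\{w,v\}'',\qquad\{v,x\}''
\]
are abelian, and consecutive ones have diffuse intersection. By Fact \ref{entropy}, their join $Q_x$ satisfies $h(Q_x:M^{\cU})\leq0$. The algebras $Q_x$ all contain $\{x_0\}''$, and together they generate $M^{\cU}$. Hence $h(M^{\cU})\leq0$ by Fact \ref{entropy}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be a separable embeddable tracial von Neumann algebra. By Theorem \ref{AG}, there are continuum many pairwise inequivalent factors $\cM_d$. For each of them embed $P$ into $\cM_{d^2}$, and use the L\"owenheim--Skolem theorem to choose $S_d$ containing $P$ as well as $\rho_d(\Delta)$.

The factors $M=\Theta(S_d)$ contain $P$ and are pairwise inequivalent by Theorem \ref{recover}. They satisfy (1) by Theorem \ref{B}, and (2) by Proposition \ref{zero}. If $N\subset M^{\cU}\subset N^{\cV}$, with $N$ sitting diagonally in $N^{\cV}$, then Fact \ref{entropy} gives
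\[
h(N)=h(N:N^{\cV})\leq h(M^{\cU})=0.
\]
This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If $N\equiv M$, then $N$ embeds into an ultrapower of $M$. So $N$ is embeddable and $h(N)\geq0$. Theorem \ref{A}(3) gives $h(N)\leq0$. If $N$ were a free product of two separable diffuse algebras, then both would be embeddable, contradicting Fact \ref{entropy}(5). The same fact rules out matrix ultraproducts.
\end{proof}

\end{document}
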